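\documentclass{llncs}
\usepackage{amssymb,amsmath}

\newcommand{\nat}{\mathbb N}
\newcommand{\rat}{\mathbb Q}
\newcommand{\real}{\mathbb R}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\M}{\mathcal M}
\newcommand{\gJ}{\mathcal J}
\newcommand{\gL}{\mathrel{\mathcal L}}
\newcommand{\gR}{\mathrel{\mathcal R}}
\newcommand{\PiT}{\mathbf{\Pi}^0_3}

\title{Cut-Point Languages of Nondeterministic Limit-Average Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
A nondeterministic limit-average automaton assigns to an infinite word the best
long-run average weight of its runs. Chatterjee, Doyen and Henzinger left open
whether the words with value at least~$\eta$ form an $\omega$-regular language
when the threshold~$\eta$ is isolated.

We first show that they do, as a case of a dichotomy that holds for every real
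threshold. The cut-point language of an automaton with $n$ states is either
recognized by a deterministic coB\"uchi automaton with $3^n$ states, or complete
for the Borel class~$\PiT$. The bound $3^n$ is optimal up to a constant factor.
The values of the automaton form a finite union of closed intervals with
rational endpoints, so every threshold that is not a value is isolated.

We then prove that deciding whether a threshold is isolated is
EXPSPACE-complete. The same holds for the question whether all words have value
strictly above a threshold, whose decidability was open. In contrast,
$\omega$-regularity of a cut-point language is undecidable.
\end{abstract}

\section{Introduction}

A finite automaton over infinite words divides the behaviors of a system into
good and bad ones. A weighted automaton grades them: it defines a
\emph{quantitative language}~$L$, which maps each word~$w$ to a real
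number~$L(w)$~\cite{CDH08}. In a \emph{limit-average} automaton, a run is
evaluated by the long-run average of its weights, and a word by the supremum over
its runs. Such automata express, for example, a rate of failures or of energy
consumption. Fixing a threshold~$\eta$ gives back a boolean specification, the
\emph{cut-point language} $L^{\geq\eta}=\{w\mid L(w)\geq\eta\}$. The classical
verification algorithms apply to it if it is $\omega$-regular.

Chatterjee, Doyen and Henzinger~\cite{CDH09} showed that $L^{\geq\eta}$ need not
be $\omega$-regular, even for a deterministic automaton. Following
Rabin~\cite{Rabin63}, they considered \emph{isolated} thresholds, which are at
positive distance from the set of values of~$L$. They proved that isolated
cut-point languages are $\omega$-regular for discounted-sum automata and for
deterministic limit-average automata, and left open the case of nondeterministic
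limit-average automata. Their argument reads the set of values off the cycles
of the automaton. With nondeterminism, the value of a word depends on all its
runs at once, and the least value may be far below the value of every
ultimately periodic word.

In this paper, we answer this question positively, and we determine the
\emph{expressive power} of all thresholds, isolated or not. We associate with an
automaton finitely many pairs of rational numbers $(m_D,M_D)$, and show that its
set of values is the union of the intervals $[m_D,M_D]$
(Theorem~\ref{thm:values}). If $\eta$ lies in one of the intervals $(m_D,M_D]$,
then $L^{\geq\eta}$ is $\PiT$-complete. Otherwise, it is recognized by an explicit
deterministic coB\"uchi automaton with at most $3^n$ states, where $n$ is the
number of states of the weighted automaton (Theorem~\ref{thm:dichotomy}). The
size does not depend on the weights or on the isolation gap, and $3^{n-2}$ states
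can be necessary (Theorem~\ref{thm:size}). It follows that the isolated cut-point
languages are exactly the coB\"uchi languages.

Next, we study \emph{decision problems}. Whether $L(w)\geq\eta$ for all words~$w$
is undecidable~\cite{DDGRT10}. Whether $L(w)>\eta$ for all~$w$ can be decided is
listed as open in~\cite{Boker26}. We show that this problem is EXPSPACE-complete,
and so is the problem of deciding whether $\eta$ is isolated
(Theorem~\ref{thm:expspace}). Thus the hypothesis of the regularity theorem can
be checked, although regularity itself cannot (Theorem~\ref{thm:undec}).

Both parts rest on one combinatorial fact (Theorem~\ref{thm:witness}): if words
have values approaching a number~$\theta$ from above, then a value at
most~$\theta$ is obtained by pumping finitely many fixed words at rapidly
increasing scales. This uses the definition of the limit average as a
$\liminf$, which is the definition of~\cite{CDH09}. For the $\limsup$ variant we
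prove only that isolated cut-point languages are coB\"uchi
(Theorem~\ref{thm:limsup}).

\smallskip\noindent{\it Related work.}
The regularity theorem of~\cite{CDH09} was extended in~\cite{CDEHR10} to
mean-payoff automaton expressions, for which isolation is also decidable. These
expressions are built from deterministic automata and do not capture
nondeterministic ones. A $\PiT$-complete cut-point language is given
in~\cite{Cha07}, and the matching upper bound for nondeterministic automata
appears in~\cite{HPPR18}. Threshold problems for mean-payoff games with
partial observation are undecidable~\cite{DDGRT10,HPPR18}. Our decidability
result concerns the blind games in which the limit superior of the average must be at
least a threshold. In~\cite{HKMS25} it is shown that ultimately periodic words
approximate the least value of a $\limsup$ automaton; the proof of
Theorem~\ref{thm:limsup} contains a version of this fact.

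Our coB\"uchi automaton uses the augmented subset construction of Boker and
Kupferman~\cite{BK12} and the breakpoint construction of Miyano and
Hayashi~\cite{MH84}. A lower bound $\Omega(3^n)$ for the latter in the boolean
setting is due to~\cite{BKR10}. The patterns of Section~\ref{sec:witness} and the
induction on Green's relations are modeled on the work of Hashiguchi and Simon on
distance automata and factorization forests~\cite{Has82,Simon90}, and we use a
bound of Jecker~\cite{Jecker21} to control the depth of the induction. The
hardness proof combines weighted checks of counter machines, as
in~\cite{DDGRT10}, with repeated squaring, as in~\cite{Lipton76}.

\section{Limit-Average Automata}\label{sec:def}

\paragraph{\bf Weighted automata.}
An automaton $A=\langle Q,q_I,\Sigma,\delta,\gamma\rangle$ has a set $Q$ of $n$
states, an initial state $q_I$, a finite alphabet $\Sigma$, transitions
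$\delta\subseteq Q\times\Sigma\times Q$, and weights $\gamma:\delta\to\rat$ written
in binary. Every state has at least one transition on every letter. A \emph{path}
is a sequence of consecutive transitions, a \emph{segment} is a finite contiguous
part of a path, and a \emph{run} is a path from~$q_I$. A finite path $\rho$ has length
$\abs\rho$, total weight $\gamma(\rho)$, and \emph{mean} $\gamma(\rho)/\abs\rho$.
The \emph{value} of an infinite path is the $\liminf$ of the means of its prefixes.
For $w\in\Sigma^\omega$, the number $L(w)$ is the supremum of the values of the
runs over~$w$. A threshold $\eta\in\real$ is \emph{isolated} if
$\inf_w\abs{L(w)-\eta}>0$.

After scaling, we assume that the weights are integers in $[-W,W]$, where
$W\geq1$ is an integer. We put $V=2W$.

\paragraph{\bf Notations.}
For $x\in\Sigma^*$, let $E(x)$ be the set of pairs $(p,q)$ joined by a path
over~$x$. Relations are composed from left to right, and $S\cdot E(x)$ is the image
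of a set $S\subseteq Q$. The semigroup $\M=\{E(x)\mid x\in\Sigma^+\}$ has
$\kappa\leq2^{n^2}$ elements, and each is the relation of a word of length at
most~$\kappa$. Green's relations $\mathcal R,\mathcal L,\gJ$ and the preorder
$\leq_\gJ$ are taken in~$\M$; see~\cite{Pin}.

A \emph{class} of an idempotent $e\in\M$ is a set
$C=\{r\mid(p,r),(r,p)\in e\}$ with $(p,p)\in e$. Since $e$ is transitive, we have
$C\times C\subseteq e$, and
\begin{equation}\label{eq:class}
\text{if } p,q\in C \text{ and } (p,r),(r,q)\in e, \text{ then } r\in C.
\end{equation}

A \emph{DCW} is a deterministic coB\"uchi automaton: it accepts a word if the run
visits rejecting states finitely often. The languages of DCWs are the
\emph{coB\"uchi languages}. Completeness for $\PiT$ refers to continuous
reductions. Every $\omega$-regular language is a boolean combination of
$\mathbf{\Sigma}^0_2$ sets, and hence is not $\PiT$-complete.

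\paragraph{\bf Components.}
The \emph{augmented automaton} $\hat A$ has the states $(S,q)$ with
$q\in S\subseteq Q$, and starts in $(\{q_I\},q_I)$. Each $(q,\sigma,q')\in\delta$
gives transitions from $(S,q)$ to $(S\cdot E(\sigma),q')$ with the same letter and
weight. We identify the runs of $A$ and of~$\hat A$. A nonempty word $x$ is a
\emph{loop} at $(S,q)$ if it labels a cycle of $\hat A$ at $(S,q)$, that is, if
$S\cdot E(x)=S$ and $(q,q)\in E(x)$.

A \emph{component} is a reachable strongly connected component of $\hat A$ that
contains a cycle. There are at most $n2^{n-1}$ components, and every infinite run
\emph{ends in} one, meaning that it eventually stays there. For a component $D$,
let $M_D\in\rat$ be the maximal mean of a cycle in $D$, and let
\[
m_D=\inf\{L(w)\mid \text{some run over } w \text{ ends in } D\}.
\]
A run that ends in $D$ has value at most $M_D$. Since $m_D$ takes the other runs
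into account, it may exceed~$M_D$; the interval $[m_D,M_D]$ is then empty.

\smallskip\noindent{\it Example 1.}
Let $A$ choose initially between counting the $a$'s and counting the $b$'s of a
word over $\{a,b\}$, as in~\cite{CDH08}. Every ultimately periodic word has value
at least~$\frac12$. However, $a^{k_1}b^{k_2}a^{k_3}\cdots$ has value~$0$ if the
exponents grow fast enough. There are two components, both with $m_D=0$ and
$M_D=1$.

\section{Witnesses for Small Values}\label{sec:witness}

In this section we fix a real number $\theta\in[-W,W]$. The \emph{surplus} of a
finite path $\rho$ is $\gamma(\rho)-\theta\abs\rho$; its absolute value is at most
$V\abs\rho$. We show that either some pumping of fixed words forces all runs down
to~$\theta$, or there are always runs whose surplus grows at a uniform rate.

\subsection{Patterns and safe paths}

A \emph{pattern} is a finite sequence of letters and of symbols $y^\sharp$, where
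$y\in\Sigma^+$ and $E(y)$ is idempotent. Every word is a pattern. We attach two
relations $G(X)\subseteq E(X)$ to a pattern $X$. For a letter, $G(\sigma)=E(\sigma)$.
We let $E(y^\sharp)=E(y)$, and let $G(y^\sharp)$ be the set of pairs $(p,q)$ for which
there is a state $r$ such that
\begin{itemize}
\item $(p,r),(r,q)\in E(y)$, and
\item some path from $r$ to $r$ over a power of $y$ has positive surplus.
\end{itemize}
Both maps extend to sequences by composition. A pattern $X$ is a loop at $(S,q)$ if
$S\cdot E(X)=S$ and $(q,q)\in E(X)$.

\begin{lemma}\label{lem:pump}
If $(p,q)\notin G(y^\sharp)$, then every path from $p$ to $q$ over a power of $y$
has surplus at most $nV\abs y$.
\end{lemma}

\begin{proof}
Consider the states between the copies of $y$. Follow the path to the last
occurrence of $p$, then for one copy of $y$, then to the last occurrence of the
state reached, and so on. This splits the path into cycles over powers of $y$ and
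at most $n$ paths over $y$. A cycle at $r$ has $(p,r),(r,q)\in E(y)$ by
idempotency, so its surplus is not positive. \qed
\end{proof}

For an integer $B\geq1$, a path is \emph{$B$-safe} if each of its segments, of
length $\ell$ say, has surplus at least $\ell/B-B$. An infinite $B$-safe path has
value at least $\theta+1/B$. A word $x$ is \emph{$B$-covered} if there is a pattern
$X$ with $E(X)=E(x)$ such that every pair in $G(X)$ is joined by a $B$-safe path
over~$x$. Both properties are preserved when $B$ increases.

\begin{lemma}\label{lem:safe}
\begin{enumerate}
\item[(a)] A path of length at most $T$ is $(V+1)T$-safe.
\item[(b)] A concatenation of $k$ paths that are $B$-safe is $kB$-safe.
\item[(c)] A concatenation of any number of $B$-safe paths, each of length at least
$2B^2$, is $2B$-safe.
\end{enumerate}
The same statements hold with words for paths and ``covered'' for ``safe''.
\end{lemma}

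\begin{proof}
Items (a) and (b) are immediate. In (c), a whole piece of length $\ell$ has
surplus at least $\ell/(2B)$, and a segment contains at most two partial pieces.
For words, take $X=x$ in (a), and concatenate the patterns in (b) and (c). \qed
\end{proof}

\subsection{Links}

An \emph{anchor} is a pair $(e,C)$, where $e\in\M$ is idempotent and $C$ is a class
of~$e$. It is \emph{strong} if $G(X)$ meets $C\times C$ for every pattern $X$ with
$E(X)=e$. A nonempty word $x$ with $s=E(x)$ is a \emph{link} from $(e,C)$ to $(f,C')$
if there is $s'\in\M$ such that
\[
s=esf,\quad s'=fs'e,\quad ss'=e,\quad s's=f,\quad
C\times C'\subseteq s,\quad C'\times C\subseteq s'.
\]
A shortest nonempty word with relation $s'$ is a \emph{reverse} of $x$. It is a link
from $(f,C')$ to $(e,C)$ of length at most~$\kappa$.

\begin{lemma}\label{lem:link}
\begin{enumerate}
\item[(a)] Let $x$ be a link from $(e,C)$ to $(f,C')$, and $y$ a link from $(f,C')$ to
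$(g,C'')$. Then $xy$ is a link from $(e,C)$ to $(g,C'')$, and every path over $xy$
from $C$ to $C''$ is in $C'$ after~$x$.
\item[(b)] Let $x$ be a link from a strong anchor $(e,C)$ to $(f,C')$. Then $(f,C')$ is
strong, and $G(X)$ meets $C\times C'$ for every pattern $X$ with $E(X)=E(x)$.
\item[(c)] Let $x$ be a link from a strong anchor $(e,C)$ to itself. Then some cycle at
a state of $C$ over a power of $x$ has positive surplus.
\item[(d)] Let $e,f$ be idempotents with $e\gR E(x)\gL f$, and let $C$ be a class
of~$e$. Then $x$ is a link from $(e,C)$ to some anchor $(f,C')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $s,s'$ and $t,t'$ be the relations for $x$ and $y$. Then $st$ and $t's'$
satisfy the definition. Suppose that $(p,r)\in s$ and $(r,q)\in t$ with $p\in C$ and
$q\in C''$, and take $c\in C'$. From $(c,p)\in s'$ we get $(c,r)\in s's=f$. From
$(q,c)\in t'$ we get $(r,c)\in tt'=f$. Hence $r\in C'$.

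(b) Let $x'$ be a reverse of $x$. Since $E(Xx')=e$, there are $p,q\in C$ and $r$ with
$(p,r)\in G(X)\subseteq s$ and $(r,q)\in s'$. By (a), $r\in C'$. Next let $E(Y)=f$.
Since $E(xYx')=e$, there are $p,q\in C$ and $(r,r')\in G(Y)\subseteq f$ with
$(p,r)\in s$ and $(r',q)\in s'$. Then $(r,q)\in fs'=s'$ and $(p,r')\in sf=s$, so
$r,r'\in C'$ by (a).

(c) Choose $k\geq 1$ with $s^k$ idempotent. By (a), $s^ke=s^k$ and $s^kt=e$ for some $t$.
Thus $s^k=s^ks^kt=s^kt=e$. Apply the definition of a strong anchor to
$(x^k)^\sharp$, and use~\eqref{eq:class}.

(d) With $s=E(x)$, we have $es=s=sf$, and $e=sa$, $f=bs$ for some $a,b$ in $\M$ or
equal to the identity. Put $s'=fae$. Then $ss'=sae=e$ and $s's=bsas=bes=f$. Take
$p\in C$. As $(p,p)\in ss'$, there is $q$ with $(p,q)\in s$ and $(q,p)\in s'$, and
then $(q,q)\in f$. The class $C'$ of $q$ satisfies $C\times C'\subseteq esf=s$ and
$C'\times C\subseteq fs'e=s'$. \qed
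\end{proof}

Along links of bounded length, the differences between optimal weights take
finitely many values. This turns positive cycles into a uniform rate.

\begin{lemma}\label{lem:bounded}
For every integer $T\geq1$ there is an integer $\beta(T)\geq7VT$ with the following
property. For $1\leq i\leq l$, let $y_i$ be a link of length at most $T$ from
$(e_{i-1},C_{i-1})$ to $(e_i,C_i)$, where $(e_0,C_0)$ is strong. Then some path over
$y_1\cdots y_l$ from $C_0$ to $C_l$ is $\beta(T)$-safe and has surplus at least
$-V\kappa$. If $\theta=0$, one can take $\beta(T)=7\kappa VT(VT+2)^n$.
\end{lemma}

\begin{proof}
All the anchors are strong by Lemma~\ref{lem:link}(b). Let $\rho$ be a path of
maximal weight over $y_1\cdots y_l$ from $C_0$ to $C_l$, and let $y'$ be a reverse of
$y_1\cdots y_l$. By Lemma~\ref{lem:link}(c), some cycle at a state of $C_0$ over a
power of $y_1\cdots y_ly'$ has positive surplus. By Lemma~\ref{lem:link}(a), it is in
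$C_0$ between the copies and in $C_l$ before each $y'$. Some copy has positive
surplus, and its part over $y'$ has surplus at most $V\kappa$. So $\rho$ has surplus
at least $-V\kappa$.

We show that $\rho$ is safe. Let $\mu_y(p,q)$ be the maximal weight of a path over
$y$ from $p$ to $q$. For $q\in C_i$, let $v_i(q)$ be the maximal weight of a path over
$y_1\cdots y_i$ from $C_0$ to $q$, and let $t_i=\max_qv_i(q)$. By
Lemma~\ref{lem:link}(a),
\begin{equation}\label{eq:rec}
v_i(q)=\max_{p\in C_{i-1}}\bigl(v_{i-1}(p)+\mu_{y_i}(p,q)\bigr).
\end{equation}
Since $C_{i-1}\times C_i\subseteq E(y_i)$, we have
$\abs{v_i(q)-t_{i-1}}\leq W\abs{y_i}$. So $v_i-t_i$ has integer entries in
$[-VT,0]$, and the \emph{label} $(e_i,C_i,v_i-t_i)$ takes at most
$N=\kappa(VT+2)^n$ values. Form a graph on the labels with, for each $i$, an edge
from label $i-1$ to label $i$. This edge carries the word $y_i$ and the \emph{gain}
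$t_i-t_{i-1}-\theta\abs{y_i}\geq-VT$.

Consider a simple cycle of this graph at a label $(e,C,v)$. Its word $y$ is a link from
$(e,C)$ to itself with $\abs y\leq NT$, and its gain is $\Delta-\theta\abs y$ for an
integer~$\Delta$. By~\eqref{eq:rec} and Lemma~\ref{lem:link}(a), we have
$v(p)+\mu_y(p,q)\leq v(q)+\Delta$ for all $p,q\in C$. Hence a cycle of $A$ over $y^k$
at a state of $C$ has weight at most $k\Delta$. By Lemma~\ref{lem:link}(c),
$\Delta>\theta\abs y$. The gain of the simple cycle is therefore at least
\[
\varepsilon=\min\{j-\theta\ell\mid j\in\mathbb Z,\ 1\leq\ell\leq NT,\ j>\theta\ell\}
\in(0,1].
\]
A walk of $b$ edges decomposes into simple cycles and fewer than $N$ other edges, so
its gain is at least $\varepsilon(b/N-1)-NVT$.

After $y_1\cdots y_i$, the path $\rho$ is in some $q\in C_i$, and by optimality its
weight so far is $v_i(q)\in[t_i-VT,t_i]$. A segment of $\rho$ of length $\ell$
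consists of $b\geq\ell/T-2$ whole links and at most $2T$ other transitions. Its
surplus is thus at least
\[
\varepsilon(b/N-1)-NVT-3VT\ \geq\ \frac{\varepsilon\ell}{NT}-7NVT.
\]
Take $\beta(T)=\lceil7NVT/\varepsilon\rceil$. If $\theta=0$, then $\varepsilon=1$. \qed
\end{proof}

\subsection{Covering all words}

A sequence $x_1,\dots,x_m$ of nonempty words is \emph{smooth} if, for each $i<m$, the
relations $E(x_i)$, $E(x_{i+1})$ and $E(x_ix_{i+1})$ are $\gJ$-equivalent. By the
location theorem of Clifford and Miller~\cite{Pin}, there are then idempotents $e_i$
with $E(x_i)\gL e_i\gR E(x_{i+1})$.

The next lemma allows words of arbitrary length. The point is that the cost of
joining two long parts is bounded independently of the length $T$ to which
Lemma~\ref{lem:bounded} is applied.

\begin{lemma}\label{lem:smooth}
For every $B$ there is $\Phi(B)\geq B$ such that the product of every smooth sequence
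of $B$-covered words is $\Phi(B)$-covered. If $\theta=0$, then
$\Phi(B)\leq(BV\kappa)^{O(n)}$.
\end{lemma}

\begin{proof}
Call a word \emph{short} if its length is less than $2B^2$, and \emph{long} otherwise.
Let
\[
K=V(4B^2+\kappa),\qquad T=4B(2B+K+1),\qquad H=3\beta(T),\qquad\Phi(B)=3H^2.
\]
A product of long $B$-covered words is $2B$-covered by Lemma~\ref{lem:safe}(c). By
Lemma~\ref{lem:safe}(b), it suffices to show that $x=x_1\cdots x_m$ is $H^2$-covered
when $m\geq2$ and $x_1,x_m$ are short. Write $s_i=E(x_i)$, and let
$e_1,\dots,e_{m-1}$ be as above.

First, we choose the pattern. For each class $C$ of $e_1$ such that $(e_1,C)$ is not
strong, take a pattern $Y_C$ with $E(Y_C)=e_1$ and $G(Y_C)\cap(C\times C)=\emptyset$.
Let $Y$ be their concatenation, or any word with relation $e_1$ if there is no such
class. By~\eqref{eq:class}, $G(Y)$ misses $C\times C$ for each of these classes. Let
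$X=x_1Y^nx_2\cdots x_m$. As $s_1e_1=s_1$, we have $E(X)=E(x)$.

Fix $(p,q)\in G(X)$. There are states $r_0,\dots,r_n$ with $(p,r_0)\in s_1$,
$(r_{i-1},r_i)\in G(Y)$ for all $i$, and $(r_n,q)\in s_2\cdots s_m$. Two of them
coincide, say $r_i=r_j$ with $i<j$. Then $r_i$ and $r_{i+1}$ lie in a common class
$C_1$ of $e_1$, so $(e_1,C_1)$ is strong. Moreover $\{p\}\times C_1\subseteq s_1$ and
$C_1\times\{q\}\subseteq s_2\cdots s_m$. By Lemma~\ref{lem:link}(b,d), there are strong
anchors $(e_i,C_i)$ such that $x_i$ is a link from $(e_{i-1},C_{i-1})$ to $(e_i,C_i)$
for $1<i<m$. If $m>2$ and $s'$ is the relation of a reverse of $x_2\cdots x_{m-1}$, then
\[
C_{m-1}\times\{q\}\subseteq s's_2\cdots s_m=e_{m-1}s_m=s_m.
\]
So with $C_0=\{p\}$ and $C_m=\{q\}$, we have $C_{i-1}\times C_i\subseteq s_i$ for all
$1\leq i\leq m$, also when $m=2$.

Second, we build a path from $p$ to $q$. A \emph{cluster} is a maximal sequence of
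consecutive long words $x_i$ whose total length is at least $T$. (Maximal sequences of
smaller total length are not clusters.) Removing the clusters leaves \emph{stretches}.
A stretch begins and ends with a short word, and all its words have length less
than~$T$.

A cluster $x_{i+1}\cdots x_j$ of length $\ell$ is a $2B$-covered link between strong
anchors. By Lemma~\ref{lem:link}(b), it carries a $2B$-safe path from $C_i$ to $C_j$.
Fix such a path. Its surplus is at least
\begin{equation}\label{eq:cluster}
\ell/(2B)-2B\ \geq\ \ell/(4B)+K+1.
\end{equation}

Over a stretch $x_i\cdots x_j$ of length $\ell$, we can join any state of $C_{i-1}$ to
any state of $C_j$: apply Lemma~\ref{lem:bounded} to $x_{i+1}\cdots x_{j-1}$ if this word
is nonempty, and connect the endpoints over the short words $x_i$ and $x_j$. The
resulting path is $H$-safe by Lemma~\ref{lem:safe}(a,b), and has surplus at least $-K$.
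Average the bounds $\ell/H-H$ and $-K$ with coefficients $1/H$ and $1-1/H$. This shows
that the surplus is at least
\begin{equation}\label{eq:stretch}
\ell/H^2-K-1.
\end{equation}

These paths combine into a path over $x$ from $p$ to $q$. Since $H\geq4B$, the bounds
\eqref{eq:cluster} and~\eqref{eq:stretch} show that a stretch together with the next
cluster has surplus at least its total length divided by $H^2$. Every segment consists
of such pairs and at most four $H$-safe pieces. A segment of length $\ell$ thus has
surplus at least $\ell/H^2-4H$, and the path is $H^2$-safe. \qed
\end{proof}

\begin{theorem}\label{thm:cover}
There is an integer $B$, depending only on $A$ and $\theta$, such that every finite word
is $B$-covered. If $\theta=0$, one can take $B=V^{2^{cn^3}}$ for an absolute
constant~$c$.
\end{theorem}

\begin{proof}
The \emph{rank} of an idempotent $e$ is the maximal length $k$ of a chain of idempotents
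$e=e_1<_\gJ\cdots<_\gJ e_k$. By~\cite{Jecker21}, a chain of regular $\gJ$-classes in a
monoid of $n\times n$ boolean matrices has length at most $h=(n^2+n+2)/2$, so ranks are
at most~$h$. The \emph{depth} of a word is the maximal rank of an idempotent $E(y)$,
where $y$ is a nonempty factor, and is $0$ if there is no such idempotent. Let
$R=3\cdot\kappa!$. By Ramsey's theorem for triangles, every sequence of $R$ nonempty
words has a nonempty contiguous subsequence whose product has an idempotent relation.

We show that the words of depth at most $k$ are $B_k$-covered, where
\[
B_0=(V+1)R,\qquad B_k=(2R+1)\,\Phi(2B_{k-1}).
\]
Words of depth $0$ have length less than $R$, so Lemma~\ref{lem:safe}(a) applies. Let $x$
have depth $k\geq1$. By repeatedly cutting off the shortest prefix of depth $k$, write
$x=x_1\cdots x_mx'$ with $x'$ of depth less than $k$. Each $x_i$ is a word of depth less
than $k$ followed by a letter, so it is $2B_{k-1}$-covered.

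Call $i$ a \emph{break} if the sequence $x_i,x_{i+1}$ is not smooth. Suppose that there
are at least $2R$ breaks. Then $x_1,\dots,x_m$ can be divided into $R$ consecutive
groups, each containing both words of some break. Hence there is a factor of $x$ with
idempotent relation $f$ that contains $x_ix_{i+1}$ for a break~$i$. Now
$f\leq_\gJ E(x_ix_{i+1})\leq_\gJ E(x_i)\leq_\gJ e$ for an idempotent $e$ of rank $k$.
Since $f$ has rank at most $k$, these four elements are $\gJ$-equivalent. The same holds
for $x_{i+1}$, so $i$ is not a break, a contradiction.

Thus $x$ is the product of at most $2R$ smooth sequences and of $x'$. It is $B_k$-covered
by Lemmas~\ref{lem:smooth} and~\ref{lem:safe}(b). Take $B=B_h$. If $\theta=0$, then
$\log B_k\leq O(n)\log B_{k-1}+2^{O(n^2)}\log V$, which gives the stated bound. \qed
\end{proof}

\subsection{The least value in a component}

For a pattern $X=x_0y_1^\sharp x_1\cdots y_k^\sharp x_k$, where the $x_i$ are words, and
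for exponents $a_i\geq1$, let
$X[a_1,\dots,a_k]=x_0y_1^{a_1}x_1\cdots y_k^{a_k}x_k$.

\begin{theorem}\label{thm:witness}
Let $(S,q)$ belong to a component $D$, and let $B$ be as in Theorem~\ref{thm:cover}. The
following are equivalent.
\begin{enumerate}
\item $m_D\leq\theta$.
\item Some word $x$ is a loop at $(S,q)$, and no $B$-safe path over $x$ starts in~$S$.
\item Some pattern $X$ is a loop at $(S,q)$, and $G(X)\cap(S\times Q)=\emptyset$.
\item Some word $w$ with a run ending in $D$ has $L(w)\leq\theta$.
\end{enumerate}
Moreover, the infimum $m_D$ is attained and is rational.
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. Take a word $w$ with $L(w)<\theta+1/B$ and a run ending in $D$.
Write $w=u_0w_0$, where the run is in $(S_0,q_0)$ after $u_0$ and stays in $D$ from then
on. Let $y$ label a path of $\hat A$ from $(S,q)$ to $(S_0,q_0)$. Every path of $A$ over
$yw_0$ from $S$ is in $S_0$ after $y$. It shares a suffix with a run over $w$, so its
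value is at most $L(w)$ and it is not $B$-safe. By K\"onig's lemma, some prefix of $yw_0$
carries no $B$-safe path from $S$. This prefix labels a path inside $D$ from $(S,q)$, so
it extends to a loop at $(S,q)$.

$(2)\Rightarrow(3)$. Take a pattern showing that $x$ is $B$-covered.

$(3)\Rightarrow(4)$. Write $X$ as above. Every path over $X[a_1,\dots,a_k]$ from $S$
crosses some factor $y_i^{a_i}$ with endpoints outside $G(y_i^\sharp)$. We call this
factor \emph{low} for the path; by Lemma~\ref{lem:pump}, the surplus on it is at most
$nV\abs{y_i}$. In particular $k\geq1$, since such paths exist. Let $u$ lead to $(S,q)$ in
$\hat A$, and let $w=uP_1P_2\cdots$. Here $P_j$ is an instance of $X$ in which each
exponent exceeds $j$ times the length of the part of $w$ that precedes the factor. All
$P_j$ are loops at $(S,q)$, so some run ends in $D$. Every run has a low factor in every
$P_j$, at the end of which its mean is at most $\theta+V/j+o(1)$. Hence $L(w)\leq\theta$.

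$(4)\Rightarrow(1)$ is trivial.

Now take $\theta=m_D$. By (4), the infimum is attained. Let $X$ be as in (3). If there
are cycles at a state $r$ over powers of $y_i$, then the supremum of their means is a
maximal cycle mean in a finite graph with rational weights, and so it is rational. The
relation $G(X)$ depends only on which of these finitely many numbers exceed $\theta$. If
$\theta$ were irrational, then (3) would also hold for some $\theta'<\theta$, and we
would get $m_D\leq\theta'$, a contradiction. \qed
\end{proof}

\section{Expressiveness Results for Limit-Average Automata}

\subsection{Cut-point languages}

We first interpolate between a witness for $m_D$ and a cycle of mean $M_D$.

\begin{lemma}\label{lem:inter}
Let $D$ be a component with $m_D<\eta\leq M_D$. There is a continuous map
$F:\nat^\nat\to\Sigma^\omega$ such that $L(F(\alpha))=\eta$ if $\alpha(i)\to\infty$, and
$L(F(\alpha))<\eta$ otherwise.
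\end{lemma}

\begin{proof}
Let $z$ label a cycle of mean $M_D$ at some $(S,q)\in D$. By repeating the cycle, we may
assume that $E(z)$ is idempotent. Let $u$ lead to $(S,q)$, and let
$X=x_0y_1^\sharp\cdots y_k^\sharp x_k$ be given by Theorem~\ref{thm:witness}(3) for
$\theta=m_D$. For an integer $\Lambda\geq2$, put $N_j=\Lambda^{(k+1)j}$ and
$P_j=X[N_j\Lambda,N_j\Lambda^2,\dots,N_j\Lambda^k]$. For a sequence $\tau=(t_j)_{j\geq1}$
of reals $t_j\geq1$, let
\[
w_\tau=u\;z^{\lceil t_1N_1\rceil}P_1\;z^{\lceil t_2N_2\rceil}P_2\cdots.
\]
We write $w_t$ if $\tau$ is constant with value $t$. We establish three facts.

$(i)$ \emph{If $\Lambda$ is large enough, then $L(w_1)<\eta$.} In $w_1$, the $i$th pumped
factor of $P_j$ has length at least $N_j\Lambda^i$. It is preceded by at most
$cN_j\Lambda^{i-1}$ letters, where $c$ does not depend on $\Lambda,i,j$. At the end of a low
factor of $P_j$, a run thus has mean at most $m_D+cV/\Lambda+o(1)$. We fix $\Lambda$ with
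$m_D+cV/\Lambda<\eta$.

$(ii)$ \emph{If $t_j\to\infty$, then $L(w_\tau)\geq M_D$.} Take a run that follows the
chosen cycle on each displayed copy of $z$. A prefix that ends between the start of $P_j$
and the start of $P_{j+1}$ has length at least $t_jN_j$. Only $O(N_j)$ of its transitions
lie outside complete copies of the cycle.

$(iii)$ \emph{We have $\abs{L(w_\tau)-L(w_{\tau'})}\leq4W\epsilon$, where
$\epsilon=\limsup_j\abs{t_j-t'_j}$.} Let $b_j$ be the smaller of the two $j$th exponents of
$z$. In both words, split the $j$th power of $z$ into $z^{b_j-1}$ and a \emph{remainder}.
All remainders have relation $E(z)$. So each run over one word yields a run over the other
word with the same transitions outside the remainders. The first $j$ remainders of the two
words have total length at most $(2\epsilon+o(1))N_j\abs z$, and the $j$th remainder is
preceded by at least $(N_j-1)\abs z$ letters. A prefix of length $\ell$ of either run
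therefore agrees with a prefix of the other, except for $d\leq(2\epsilon+o(1))\ell$
transitions in total. Their means differ by at most $2Wd/\ell$, which proves $(iii)$.

Let $t^*=\inf\{t\geq1\mid L(w_t)\geq\eta\}$, with $t^*=\infty$ if the set is empty. By $(i)$
and $(iii)$, we have $t^*>1$, and $L(w_{t^*})\geq\eta$ if $t^*$ is finite. Choose
$r_0<r_1<\cdots$ in $[1,t^*)$ tending to $t^*$, and numbers $\eta_l$ with
$L(w_{r_l})<\eta_l<\eta$.

Given $\alpha$, we construct $\tau$ in phases, and set $F(\alpha)=w_\tau$. In phase $i$, let
$l=\alpha(i)$. Continuing the sequence built so far by $r_l$ forever gives a word of value
$L(w_{r_l})<\eta_l$, by $(iii)$. Every run over this word has a prefix of length at least $i$
and mean less than $\eta_l$. By K\"onig's lemma, these prefixes can be chosen of bounded
length. Append the least positive number of copies of $r_l$ that fixes the word up to the
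least such bound. Phase $i$ depends only on $\alpha(0),\dots,\alpha(i)$, so $F$ is continuous.

By construction, $L(F(\alpha))\leq\eta$. If $\alpha(i)\to\infty$, then $t_j\to t^*$, and
$L(F(\alpha))\geq\eta$ by $(ii)$ or $(iii)$. Otherwise, $\alpha$ takes some value $l$ infinitely
often, and $L(F(\alpha))\leq\eta_l<\eta$. \qed
\end{proof}

\begin{theorem}\label{thm:values}
The set of values of $L$ is $\bigcup_D[m_D,M_D]$. It is thus a union of at most $n2^{n-1}$
closed intervals with rational endpoints, and a threshold is isolated if and only if it is
not the value of a word.
\end{theorem}

\begin{proof}
Given $w$, let $D$ maximize $M_D$ among the components in which the runs over $w$ end. Then
$m_D\leq L(w)\leq M_D$. Conversely, $m_D$ is a rational value by Theorem~\ref{thm:witness}, and
every number in $(m_D,M_D]$ is a value by Lemma~\ref{lem:inter}. \qed
\end{proof}

Let $K_\eta$ be the set of words that have a run ending in a component $D$ with $M_D\geq\eta$.

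\begin{theorem}\label{thm:dichotomy}
Let $L$ be defined by a nondeterministic limit-average automaton with $n$ states, and let
$\eta\in\real$.
\begin{enumerate}
\item If no component satisfies $m_D<\eta\leq M_D$, then $L^{\geq\eta}=K_\eta$. This language is
recognized by a DCW with at most $3^n$ states, which can be constructed in exponential time if
$\eta$ is rational.
\item Otherwise, $L^{\geq\eta}$ is $\PiT$-complete, and hence not $\omega$-regular.
\end{enumerate}
The first case holds whenever $\eta$ is isolated.
\end{theorem}

\begin{proof}
We always have $L^{\geq\eta}\subseteq K_\eta$. In the first case, $M_D\geq\eta$ implies
$m_D\geq\eta$, which gives the converse inclusion. Let $U$ be the union of the components with
$M_D\geq\eta$. It is computable in exponential time by Karp's algorithm~\cite{Karp78}, and
$K_\eta$ consists of the words with a run of $\hat A$ that eventually stays in~$U$.

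We apply the breakpoint construction. The DCW has the states $(S,O)$ with
$O\subseteq S\subseteq Q$. It starts in $(\{q_I\},\emptyset)$, and the rejecting states are those
with $O=\emptyset$. On a letter $\sigma$, it moves to $(S',O')$, where $S'=S\cdot E(\sigma)$ and
\[
O'=\begin{cases}
\{q\in O\cdot E(\sigma)\mid(S',q)\in U\}&\text{if }O\neq\emptyset,\\
\{q\in S'\mid(S',q)\in U\}&\text{if }O=\emptyset.
\end{cases}
\]
If a run eventually stays in $U$, then $O$ is empty at most once more from that point on.
Conversely, if $O$ is eventually never empty, then K\"onig's lemma gives such a run.

In the second case, Lemma~\ref{lem:inter} reduces the set
$\{\alpha\in\nat^\nat\mid\alpha(i)\to\infty\}$ to $L^{\geq\eta}$, and this set is
$\PiT$-complete~\cite[Section~23.A]{Kechris}. For the upper bound, $L(w)\geq\eta$ if and only if
for all $i\geq1$ there is $N$ such that some run over $w$ has mean at least $\eta-1/i$ on all
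prefixes of length at least $N$. For fixed $i$ and $N$, this condition on $w$ is closed by
K\"onig's lemma.

The last claim follows from Theorem~\ref{thm:values}. \qed
\end{proof}

\begin{corollary}
For nondeterministic limit-average automata, the isolated cut-point languages, the
$\omega$-regular cut-point languages, and the coB\"uchi languages coincide.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:dichotomy}, it remains to express a DCW by an isolated cut-point. Take a copy
of the DCW with weights $0$, from which a run may jump to a second copy. The second copy has
weights $1$ and no rejecting states, and its missing transitions lead to a sink with weight $0$.
Accepted words have value $1$, and all other words have value~$0$. \qed
\end{proof}

\subsection{The size of the coB\"uchi automaton}

The bound $3^n$ is optimal up to a factor $9$, over alphabets that grow with~$n$.

\begin{theorem}\label{thm:size}
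For every $n\geq3$, there is a limit-average automaton with $n$ states and values in $\{0,1\}$ such
that every DCW for $L^{\geq1/2}$ has at least $3^{n-2}$ states.
\end{theorem}

\begin{proof}
The states are $q_I$, a sink, and a set $P$ of $n-2$ states. The letters are the pairs $(R,I)$ with
$R\subseteq P\times P$ and $I\subseteq P$. On $(R,I)$, the pairs in $R$ are transitions of weight $1$.
There are also transitions of weight $0$ from $q_I$ to $I\cup\{q_I\}$, and from every state to the
sink. A word has value $1$ if some run eventually stays in $P$, and value $0$ otherwise.

Fix a DCW for $L^{\geq1/2}$. Let $S(u)$ be the set of states of $P$ reachable over $u$; every subset of
$P$ is of this form. The word $u\,(\{(i,i)\},\emptyset)^\omega$ is accepted if and only if $i\in S(u)$. So
the state of the DCW after $u$ determines $S(u)$, which we call its \emph{type}. We show that there are
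at least $2^{\abs S}$ states of type $S$. Summing over $S\subseteq P$ then gives $3^{n-2}$.

We may assume $S\neq\emptyset$. The letters $(R,S)$ with $R\subseteq S\times S$ preserve the type $S$, and
we use only these. A finite word is \emph{alive} if the composition of its relations $R$ is nonempty. From
a state of type $S$, an infinite word is accepted if and only if it has a suffix all of whose prefixes are
alive. In particular, $(\emptyset,S)^\omega$ is rejected, so some rejecting state has type~$S$.

Let $c_O=(S\times O,S)$ for $\emptyset\neq O\subseteq S$. From a state of type $S$, read a word that lists
every alive word infinitely often, with separators $c_S$. This word is accepted. The set $Z$ of states visited
infinitely often is strongly connected and contains no rejecting state. Every alive word labels a path inside
$Z$. No other word does, since we could complete the path to a cycle inside $Z$ and iterate it.

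Let $Z(y)$ be the set of last states of the paths over $y$ inside $Z$, and choose an alive word $y$ that
minimizes $\abs{Z(y)}$. If $yy'$ is alive, then by determinism and minimality every state of $Z(y)$ can read $y'$
inside $Z$. Hence $Z(yc_O)$ is nonempty, and each of its states can read $(\{(i,i)\},S)$ inside $Z$ if and only
if $i\in O$. The sets $Z(yc_O)$ are therefore disjoint, and $\abs Z\geq2^{\abs S}-1$. Together with the rejecting
state, this gives $2^{\abs S}$ states. \qed
\end{proof}

\subsection{The $\limsup$ variant}

Let $\bar L$ be defined like $L$, with $\limsup$ in place of $\liminf$. The same DCW recognizes its isolated
cut-point languages.

\begin{theorem}\label{thm:limsup}
If $\eta$ is an isolated cut-point of $\bar L$, then $\bar L^{\geq\eta}=K_\eta$.
\end{theorem}

\begin{proof}
As before, $\bar L^{\geq\eta}\subseteq K_\eta$. Suppose that a run over $w$ ends in a component $D$ with
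$M_D\geq\eta$, and that $\bar L(w)<\theta<\eta$. By Ramsey's theorem, $w=ux_1x_2\cdots$, where $u$ leads to some
$(S,q)\in D$ and the $x_i$ are loops at $(S,q)$ with a common idempotent relation~$e$.

We claim that for some $j$, every path over $y=x_1\cdots x_j$ that starts and ends in the same class $C\subseteq S$
of $e$ has mean less than $\theta$. Otherwise, one class $C\subseteq S$ has such paths of mean at least $\theta$ for
infinitely many $j$. By~\eqref{eq:class}, they are in $C$ after each $x_i$. A run over $ux_1\cdots x_i$ that ends in
$C$ can use $x_{i+1}$ to join such a path with $j$ large. It then ends in $C$ again, with mean at least $\theta-1/i$.
Repeating this gives $\bar L(w)\geq\theta$, a contradiction.

By the claim and~\eqref{eq:class}, no pair of $G(y^\sharp)$ starts in $S$. By Lemma~\ref{lem:pump}, all paths from $S$
over powers of $y$ have surplus at most $nV\abs y$. Let $\epsilon>0$. Since $D$ is strongly connected, it has a cycle at
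$(S,q)$ of mean at least $\eta-\epsilon$ whose label $z$ has an idempotent relation. Consider the words
$w_a=u(z^ay^{N-a})^\omega$ for $0<a<N$. As $N\to\infty$, we have $\bar L(w_1)\leq\theta+o(1)$ and
$\bar L(w_{N-1})\geq\eta-\epsilon-o(1)$. Moreover $\abs{\bar L(w_{a+1})-\bar L(w_a)}=O(1/N)$, because runs can be
transferred by exchanging $z$ with $zz$ and $yy$ with $y$ once per period. So some value is within $\epsilon+o(1)$ of
$\eta$, and $\eta$ is not isolated. \qed
\end{proof}

\section{Decision Problems for Limit-Average Automata}

We return to the $\liminf$ semantics. The input is an automaton and a rational threshold~$\eta$.

\begin{theorem}\label{thm:expspace}
The following problems are EXPSPACE-complete for nondeterministic limit-average automata.
\begin{enumerate}
\item Is $\eta$ an isolated cut-point of $L$?
\item Is $L(w)>\eta$ for all words $w$?
\end{enumerate}
\end{theorem}

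\begin{proof}
\emph{Upper bound.} By shifting and scaling, we may assume that $\eta=0$ and that the weights are integers, with
$\log W$ polynomial in the size of the input. By Theorem~\ref{thm:values}, the first answer is positive if and only if
no component has $m_D\leq0\leq M_D$. By Theorem~\ref{thm:witness}, the second is positive if and only if no component
has $m_D\leq0$. The components and the numbers $M_D$ are computable in exponential time. It remains to test
condition~(2) of Theorem~\ref{thm:witness} for $\theta=0$ and $B=V^{2^{cn^3}}$.

Let the \emph{deficit} of a finite path be the maximum of $\abs{\rho}-B\gamma(\rho)$ over its suffixes $\rho$, including
the empty one. A path is $B$-safe if and only if all its prefixes have deficit at most $B^2$. A transition of weight $v$
changes the deficit from $d$ to $\max(0,d+1-Bv)$, which is monotone in $d$. We guess the loop $x$ letter by letter. We store
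$E(x)$ and, for each state, the least deficit of a $B$-safe path from $S$ to this state, if there is one. This takes space
$O(n^2+n\log B)$, and Savitch's theorem gives membership in EXPSPACE.

\emph{Lower bound.} A Turing machine that uses space $s$ can be simulated by a three-counter machine with counters bounded by
$2^{O(s)}$~\cite{FMR68}. So the following problem is EXPSPACE-hard: given a deterministic counter machine and $k$ in unary,
decide whether the machine halts from the zero configuration, under the promise that if it halts, it does so within $2^{2^k}$
steps.

Add a clock counter that is incremented at each step, and replace halting by a reset to the initial configuration, clock
included. Let $d$ be the number of counters, and let $H>2^{2^k}$. The original machine halts if and only if the new one has an
infinite computation, from some configuration, with all counters below $H$. Indeed, such a computation must reset infinitely
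often.

We encode computations over the letters $a,\#_0,\dots,\#_k$ and the \emph{steps} of the machine. A step specifies the source
and target control states, the outcome of a zero test, and the updates of the counters. A \emph{$0$-block} is a word $a^i\#_0$
with $1\leq i\leq4$. The \emph{size} of a block is its number of $a$'s. A \emph{$(j+1)$-block} is a nonempty sequence of
$j$-blocks of strictly increasing sizes, followed by $\#_{j+1}$. The sizes of the $j$-blocks are exactly $1,\dots,H_j$, where
$H_0=4$ and $H_{j+1}=H_j(H_j+1)/2$. Thus $H_k\geq2\cdot2^{2^k}$. A computation with counters below $H_k$ is encoded as a sequence
of \emph{groups}. A group is a step followed by $d$ many $k$-blocks, whose sizes are the counter values before the step, plus one.

A \emph{fault} is a finite word of one of the following kinds.
\begin{enumerate}
\item[(F1)] The word $a^5$, or two letters that violate one of these rules: $a$ is followed by $a$ or $\#_0$; for $j<k$, $\#_j$ is
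followed by $a$ or $\#_{j+1}$; $\#_k$ is followed by $a$ or a step; a step is followed by $a$.
\item[(F2)] A word with no step and more than $d$ letters $\#_k$. Or a word $tvt'$ whose only steps are $t$ and $t'$, such that $v$ has
fewer than $d$ letters $\#_k$ or the target of $t$ is not the source of $t'$.
\item[(F3)] For $j<k$, a word $\sigma v\#_jv'\#_j$, where $\sigma$ is a step or a letter $\#_i$ with $i\geq j$, the words $v,v'$ are in
$\{a,\#_0,\dots,\#_{j-1}\}^+$, and $v$ has at least as many $a$'s as $v'$.
\item[(F4)] A word $t\,v_1\#_k\cdots v_d\#_k\,t'\,v'_1\#_k\cdots v'_d\#_k$, where $t,t'$ are steps and the $v_i,v'_i$ are in
$\{a,\#_0,\dots,\#_{k-1}\}^+$, whose numbers of $a$'s violate the test or an update of $t$.
\end{enumerate}
Split each violated equality into two strict inequalities. The faults then fall into polynomially many cases. Each case is given by a
regular shape with an automaton of polynomial size, and by an integer affine form that must be positive. The variables of the form are
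the numbers of $a$'s in the displayed parts, and the form is the constant $1$ for (F1) and (F2).

The automaton $A$ has an initial \emph{idle} state with loops of weight $0$ on all letters. For each case, it has a \emph{gadget} that
leaves the idle state, reads a word of the given shape, and returns to the idle state, with total weight equal to the form. Missing
transitions lead to a sink with weight $0$. So a complete traversal of a gadget has weight at least $1$ if it reads a fault of its case,
and at most $0$ otherwise.

Suppose that the machine halts, and let $w$ be a periodic encoding of the computation of the new machine. No factor of $w$ is a fault. A
gadget reads at most two steps, so each stay in a gadget has bounded length. Thus no run has a positive value, and the idle run gives
$L(w)=0$. For $\eta=0$, both answers are negative.

Suppose that the machine does not halt. We claim that every infinite word contains a fault. Consider a word that does not. We show by
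induction on $j\leq k$ that it has a suffix made of $j$-blocks, separated only by steps and letters $\#_i$ with $i>j$. For $j=0$, this
follows from (F1). If it holds for $j<k$, then adjacent $j$-blocks have increasing sizes by (F3), so at most $H_j$ of them occur in a row. By
(F1), every nonempty separator starts with $\#_{j+1}$, which gives the statement for $j+1$. For $j=k$, the conditions (F2) and (F4) show that
a suffix encodes an infinite computation with counters below $H_k$, a contradiction.

By K\"onig's lemma, there is $N$ such that every word of length $N$ contains a fault. Cut an infinite word into windows of length $N$. The run
that reads one fault in each window through its gadget, and is idle otherwise, has value at least $1/N$. So $L\geq1/N$, and both answers are
positive. As EXPSPACE is closed under complement, both problems are EXPSPACE-hard. \qed
\end{proof}

Isolation depends on the comparisons $m_D\leq\eta$, which we have just decided. Regularity depends on the comparisons $m_D<\eta$, and these
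cannot be decided.

\begin{theorem}\label{thm:undec}
It is undecidable whether the cut-point language $L^{\geq\eta}$ of a nondeterministic limit-average automaton is $\omega$-regular.
\end{theorem}

\begin{proof}
It is undecidable whether $L^{\geq\eta}=\Sigma^\omega$~\cite{DDGRT10}. By Theorem~\ref{thm:dichotomy}, this equality holds if and only if
$L^{\geq\eta}$ is $\omega$-regular and $K_\eta=\Sigma^\omega$. The second condition is decidable, because a DCW for $K_\eta$ can always be
constructed. So the first is not. \qed
\end{proof}

\begin{thebibliography}{CDE{+}10}

\bibitem[BK12]{BK12}
U.~Boker and O.~Kupferman.
\newblock Translating to co-B\"uchi made tight, unified, and useful.
\newblock {\em ACM Trans. Comput. Log.}, 13(4):29, 2012.

\bibitem[BKR10]{BKR10}
U.~Boker, O.~Kupferman, and A.~Rosenberg.
\newblock Alternation removal in B\"uchi automata.
\newblock In {\em ICALP}. Springer, 2010.

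\bibitem[Bok26]{Boker26}
U.~Boker.
\newblock Discounted-sum automata -- reductions between the universality problems.
\newblock arXiv:2612.01332, 2026.

\bibitem[CDE{+}10]{CDEHR10}
K.~Chatterjee, L.~Doyen, H.~Edelsbrunner, T.~A. Henzinger, and P.~Rannou.
\newblock Mean-payoff automaton expressions.
\newblock In {\em CONCUR}. Springer, 2010. arXiv:1006.1492.

\bibitem[CDH08]{CDH08}
K.~Chatterjee, L.~Doyen, and T.~A. Henzinger.
\newblock Quantitative languages.
\newblock In {\em CSL}, LNCS 5213, pages 385--400. Springer, 2008.
Journal version: {\em ACM Trans. Comput. Log.}, 11(4), 2010.

\bibitem[CDH09]{CDH09}
K.~Chatterjee, L.~Doyen, and T.~A. Henzinger.
\newblock Expressiveness and closure properties for quantitative languages.
\newblock In {\em LICS}. IEEE, 2009. arXiv:0905.2195.
Journal version: {\em Log. Methods Comput. Sci.}, 6(3:10), 2010.

\bibitem[Cha07]{Cha07}
K.~Chatterjee.
\newblock {\em Stochastic $\omega$-Regular Games}.
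\newblock PhD thesis, University of California, Berkeley, 2007.

\bibitem[DDG{+}10]{DDGRT10}
A.~Degorre, L.~Doyen, R.~Gentilini, J.-F. Raskin, and S.~Toru\'nczyk.
\newblock Energy and mean-payoff games with imperfect information.
\newblock In {\em CSL}, LNCS 6247, pages 260--274. Springer, 2010.

\bibitem[FMR68]{FMR68}
P.~C. Fischer, A.~R. Meyer, and A.~L. Rosenberg.
\newblock Counter machines and counter languages.
\newblock {\em Math. Systems Theory}, 2(3):265--283, 1968.

\bibitem[Has82]{Has82}
K.~Hashiguchi.
\newblock Limitedness theorem on finite automata with distance functions.
\newblock {\em J. Comput. Syst. Sci.}, 24(2):233--244, 1982.

\bibitem[HKMS25]{HKMS25}
T.~A. Henzinger, P.~Kebis, N.~Mazzocchi, and N.~E. Sara\c{c}.
\newblock Quantitative language automata.
\newblock In {\em CONCUR}, 2025. Extended version: arXiv:2506.05158.

\bibitem[HPPR18]{HPPR18}
P.~Hunter, A.~Pauly, G.~A. P\'erez, and J.-F. Raskin.
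\newblock Mean-payoff games with partial observation.
\newblock {\em Theor. Comput. Sci.}, 735:82--110, 2018. arXiv:1309.5462.

\bibitem[Jec21]{Jecker21}
I.~Jecker.
\newblock A Ramsey theorem for finite monoids.
\newblock In {\em STACS}, 2021. arXiv:2101.05895.

\bibitem[Kar78]{Karp78}
R.~M. Karp.
\newblock A characterization of the minimum cycle mean in a digraph.
\newblock {\em Discrete Mathematics}, 23(3):309--311, 1978.

\bibitem[Kec95]{Kechris}
A.~S. Kechris.
\newblock {\em Classical Descriptive Set Theory}.
\newblock Springer, 1995.

\bibitem[Lip76]{Lipton76}
R.~J. Lipton.
\newblock The reachability problem requires exponential space.
\newblock Research Report 62, Yale University, 1976.

\bibitem[MH84]{MH84}
S.~Miyano and T.~Hayashi.
\newblock Alternating finite automata on $\omega$-words.
\newblock {\em Theor. Comput. Sci.}, 32:321--330, 1984.

\bibitem[Pin86]{Pin}
J.-\'E. Pin.
\newblock {\em Varieties of Formal Languages}.
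\newblock North Oxford Academic and Plenum, 1986.

\bibitem[Rab63]{Rabin63}
M.~O. Rabin.
\newblock Probabilistic automata.
\newblock {\em Information and Control}, 6(3):230--245, 1963.

\bibitem[Sim90]{Simon90}
I.~Simon.
\newblock Factorization forests of finite height.
\newblock {\em Theor. Comput. Sci.}, 72(1):65--94, 1990.

\end{thebibliography}
\end{document}
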